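\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cD}{\overline{\mathcal{D}}}
\newcommand{\Md}{M_{\mathcal{D}}}
\newcommand{\dR}{\mathbf{d}^R}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\id}{\mathrm{id}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title[Conformal Wasserstein Distances: Zero Set and Stability]{Conformal Wasserstein Distances:\\ Zero Set and Sharp Stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The conformal Wasserstein distance $\dR$ of Lipman and Daubechies is known to separate disk-type surfaces that contain no congruent patches. We determine all pairs at distance zero, with no assumption on the surfaces, and show that they need not be isometric. For every compact real-analytic surface, and for an open dense set of smooth ones, we prove that the distance to an arbitrary second surface is realized, up to a constant factor, by a single M\"obius transformation. This transformation matches the conformal densities to within $C(\dR)^{1/3}$ in $L^1$. The exponent is optimal, and the open set is the largest possible.
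\end{abstract}
\maketitle

\section{Introduction}

When surfaces are compared by means of a distance, as teeth and bones are in \cite{Boyer}, one needs to know what a small value of that distance says about them. Mathematically there are two questions: 1) which pairs of surfaces are at distance zero, and 2) how well can two surfaces at a small distance be aligned by a single map?

Lipman and Daubechies \cite{LD} represent disk-type surfaces by conformal densities $\mu,\nu$ on the hyperbolic disk. They define $\dR(\mu,\nu)$ by one linear transportation problem, whose cost compares neighborhoods of radius $R$. Their main theorem \cite[Theorem 3.15]{LD} says that $\dR(\mu,\nu)=0$ implies isometry if \emph{both} surfaces are \emph{singly $\varrho$-fittable} for some $\varrho<R$. This means that no M\"obius transformation other than the identity preserves the density on a disk of radius greater than $\varrho$. On the second question, Lipman, Puente and Daubechies \cite{LPD} showed that, away from the boundary, one surface can be covered by patches which map to the other with geodesic distortion $O((\dR)^{1/3})$. Each patch has its own map. We know of no earlier result that removes the fittability assumption or produces one global map.

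In this paper we answer the first question for arbitrary densities. The distance vanishes exactly when one surface can be cut into countably many pieces and reassembled into the other by M\"obius transformations that also match the $R$-neighborhoods of the pieces (Theorem \ref{t:zero}). This can happen for non-isometric smooth surfaces without self-isometries, so $\dR$ is not a metric in general. On the other hand, the conclusion of \cite{LD} holds under a much weaker condition on just one of the surfaces (Theorem \ref{t:metric}). In particular, for every $R>0$, $\dR$ is a metric on all real-analytic and all polyhedral disk-type surfaces, symmetric or not.

Our main result, Theorem \ref{t:main}, concerns the second question. If $\mu$ comes from a compact surface that is real-analytic, or smooth and generic, then for every $R>0$ and \emph{every} density $\nu$,
\[
\inf_m\|\mu-\nu\circ m\|_{1}\le C(\mu,R)\,\dR(\mu,\nu)^{1/3},
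\]
where $m$ runs over the M\"obius transformations of the disk. This follows from a two-sided linear comparison of $\dR$ with a weighted $L^1$ distance. The exponent $1/3$ is optimal for every such $\mu$. The generic surfaces in question form the largest open set on which all the $\dR$ are metrics (Theorem \ref{t:generic}).

Recovering an object from its unlabeled local views has been studied in other settings. Non-congruent curves with equal differential signatures are obtained by inserting or rearranging pieces in \cite{MN,Olver,GK}, and local exchanges obstruct the shotgun assembly of graphs \cite{MR}. Our examples use the same principle. Theorem \ref{t:zero} is a local analogue of Thorisson's shift-coupling theorem \cite{Th} and is likewise proved by exhaustion. Comparing the best local fits on overlapping sets is a standard device in geometric rigidity \cite{FJM}, and Lemma \ref{l:prop} is a doubling inequality of the kind known for analytic families \cite{RY}. The difficulty here is that the chains of neighborhoods needed to reach the boundary are infinitely long, while the neighborhoods become less and less distinguishable. We show that the errors along such a chain add up instead of multiplying.

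Section \ref{s:back} fixes notation. Section \ref{s:main} contains the main results, and Section \ref{s:disc} treats triangle meshes. The technical proofs are collected in the Appendix.

\section{Background and Notations}\label{s:back}

\subsection{Uniformization}
As in \cite{LD}, the unit disk $\D$ carries the length element $|dz|/(1-|z|^2)$, with distance $d_H$ and area $dv=(1-|z|^2)^{-2}dA$. The open hyperbolic disk with center $z$ and radius $r$ is $\Om_{z,r}$. We put
\[
\|u\|_{z,r}=\int_{\Om_{z,r}}|u|\,dv,\qquad \|u\|_1=\int_\D|u|\,dv .
\]
The group $\Md$ consists of the maps $m(z)=\tau(z-a)/(1-\bar az)$ with $|\tau|=1$, $|a|<1$, and $m^*\mu=\mu\circ m$. A sequence in $\Md$ is \emph{bounded} if it stays in a compact set. The Lie algebra $\mathfrak g$ of $\Md$ consists of the vector fields $X(z)=\alpha+i\beta z-\bar\alpha z^2$, with $\alpha\in\mathbb C$, $\beta\in\mathbb R$. We fix an inner product on it.

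A \emph{density} is a Borel function $\mu\ge0$ with $\|\mu\|_1=1$. We also write $\mu$ for the measure $\mu\,dv$, and equalities between densities hold almost everywhere. A disk-type surface of area one is isometric to $(\D,\wt\mu\,|dz|^2)$ and is represented by the density $\mu=(1-|z|^2)^2\wt\mu$, which is unique up to $\Md$. Isometries always preserve orientation. We call $\mu$ \emph{smooth} if $\phi:=\log\wt\mu\in C^\infty(\cD)$. By the classical boundary regularity of conformal maps, a compact smooth Riemannian disk has a smooth density. If its metric and boundary are real-analytic, then $\phi$ is real-analytic on $\cD$.

We measure global alignment by
\[
\Delta(\mu,\nu)=\inf_{m\in\Md}\|\mu-m^*\nu\|_1 .
\]
If $m_n$ leaves every compact set, then $m_n^*\mu\to0$ in $L^1_{\rm loc}(\D)$. This has three consequences. The symmetry group $H_\mu=\{m: m^*\mu=\mu\}$ is compact. We have $\Delta(\mu,\nu)=0$ only if $\mu=m^*\nu$ for some $m$, that is, if $\mu$ and $\nu$ are isometric. Finally, the infimum
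\begin{equation}\label{e:e}
e_r(w)=\inf_{m\in\Md}\|\nu-m^*\mu\|_{w,r}
\end{equation}
is attained whenever it is less than $\nu(\Om_{w,r})$.

\subsection{Optimal mass transportation}
The cost function and the distance of \cite{LD} make sense for all densities:
\[
d^R_{\mu,\nu}(z,w)=\min_{m(z)=w}\|\mu-m^*\nu\|_{z,R},\qquad
\dR(\mu,\nu)=\inf_{\pi}\int d^R_{\mu,\nu}\,d\pi .
\]
Here $\pi$ runs over the measures on $\D\times\D$ with marginals $\mu,\nu$. The distance is symmetric, and is unchanged when $\Md$ acts on either argument. It satisfies the triangle inequality \cite[Theorem 3.11]{LD}, which we need only for smooth densities. We shall compare it with the weighted $L^1$ distance
\[
\E(\mu,\nu)=K(|\mu-\nu|,\mu+\nu),\qquad
K(f,g)=\iint_{d_H(z,w)<R}f(z)g(w)\,dv(z)\,dv(w).
\]

\begin{lem}\label{l:basic}
For all densities $\mu,\nu$, all $m\in\Md$, $w\in\D$ and $0<h<R$:
\begin{enumerate}
\item $\dR(\mu,\nu)\le\E(\mu,m^*\nu)\le2\|\mu-m^*\nu\|_1$;
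\item $|K(\mu,\mu)-K(\nu,\nu)|\le\dR(\mu,\nu)$;
\item $\nu(\Om_{w,h})\,e_{R-h}(w)\le\int_{\Om_{w,h}}e_R\,d\nu\le\int_\D e_R\,d\nu\le\dR(\mu,\nu)$.
\end{enumerate}
\end{lem}
\begin{proof}
We have
\[
|\mu(\Om_{z,R})-\nu(\Om_{w,R})|\le d^R_{\mu,\nu}(z,w)\le\mu(\Om_{z,R})+\nu(\Om_{w,R}).
\]
Integrating the left inequality gives (2). For (1) we may take $m=\id$. Leave the mass $\lambda=\min(\mu,\nu)$ in place, and send $p=\mu-\lambda$ to $q=\nu-\lambda$ in any way. The cost is at most $K(p+q,\lambda)+K(p,\mu)+K(q,\nu)\le\E(\mu,\nu)$. The second inequality in (1) is clear. For (3), note that $e_R(w)\le d^R_{\mu,\nu}(z,w)$ for all $z$, and that $e_{R-h}(w)\le e_R(w')$ for $w'\in\Om_{w,h}$.
\end{proof}

We write $A\lesssim B$ if $A\le CB$, and $A\asymp B$ if also $B\lesssim A$. The constants may depend on $\mu$ and on the fixed radii, but not on $\nu$.

\section{The conformal Wasserstein framework: from local to global alignment}\label{s:main}

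\subsection{Surfaces at distance zero}
We first need to know that a congruence between two neighborhoods can almost always be enlarged. The proof is in the Appendix.

\begin{lem}\label{l:enlarge}
Given densities $\mu,\nu$ and $R>0$, there is a null set $Z\subset\D$ with the following property. If $z,m(z)\notin Z$ and $\mu=m^*\nu$ on $\Om_{z,R}$, then $\mu=m^*\nu$ on $\Om_{z,R+\gamma}$ for some $\gamma>0$.
\end{lem}

\begin{thm}\label{t:zero}
Let $\mu,\nu$ be any densities and let $R>0$. Then $\dR(\mu,\nu)=0$ if and only if there are countably many Borel sets $E_j\subset\D$ and maps $m_j\in\Md$ such that
\begin{enumerate}
\item the $E_j$ are disjoint, and so are the $m_j(E_j)$;
\item $\mu=m_j^*\nu$ on $\bigcup_{z\in E_j}\Om_{z,R}$ for each $j$;
\item $\sum_j\mu(E_j)=1$.
\end{enumerate}
\end{thm}
\begin{proof}
If (1)--(3) hold, the map equal to $m_j$ on $E_j$ transports $\mu$ to $\nu$ at no cost.

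For the converse, let $Y$ be the metric quotient of $L^1(\Om_{0,R},dv)$ by the rotations. Let $P_\mu(z)\in Y$ be the class of $g^*\mu$, where $g\in\Md$ and $g(0)=z$. The map $P_\mu$ is continuous, and $d^R_{\mu,\nu}(z,w)$ is the distance from $P_\mu(z)$ to $P_\nu(w)$. Testing against bounded Lipschitz functions shows that $\dR(\mu,\nu)=0$ implies $(P_\mu)_*\mu=(P_\nu)_*\nu$.

Take a maximal family of pairs $(E_j,m_j)$ satisfying (1), (2) and $\mu(E_j)>0$. It is countable. Put
\[
A=\{\mu>0\}\setminus\textstyle\bigcup_jE_j,\qquad B=\{\nu>0\}\setminus\bigcup_jm_j(E_j).
\]
By (2), $m_j$ carries $\mu|_{E_j}$ to $\nu|_{m_j(E_j)}$, and $P_\nu\circ m_j=P_\mu$ on $E_j$. Subtracting, we get $(P_\mu)_*(\mu|_A)=(P_\nu)_*(\nu|_B)$.

Suppose that this measure is not zero. Choose $\sigma$-compact sets $A'\subset A\setminus Z$ and $B'\subset B\setminus Z$, of full measure in $A$ and $B$, that consist of Lebesgue density points of $A$ and $B$. The $\sigma$-compact sets $P_\mu(A')$ and $P_\nu(B')$ both carry our nonzero measure, so they meet. Hence there are $z\in A'$ and $m\in\Md$ with $m(z)\in B'$ and $\mu=m^*\nu$ on $\Om_{z,R}$. With $\gamma$ from Lemma \ref{l:enlarge}, let $E=A\cap m^{-1}(B)\cap\Om_{z,\gamma}$. This set has density one at $z$, and $(E,m)$ satisfies (2). This contradicts maximality. Thus $\mu(A)=0$, which is (3).
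\end{proof}

Such a reassembly can change the surface. Let $r_1=\tanh1$ and $r_2=\tanh(1+2R)$. For $0\le\theta<2\pi$ define a smooth density $\mu_\theta$ by
\begin{equation}\label{e:twist}
\pi\,\wt\mu_\theta(z)=
\begin{cases}
1+e^{1/(|z|^2-r_1^2)}\re z,&|z|<r_1,\\
1,&r_1\le|z|\le r_2,\\
1+e^{1/(r_2^2-|z|^2)}\re(e^{i\theta}z),&|z|>r_2 .
\end{cases}
\end{equation}

\begin{prop}\label{p:twist}
The $\mu_\theta$ are pairwise non-isometric and are all at $\dR$-distance zero from each other. Each is singly $R$-fittable, and in particular has no nontrivial self-isometry.
\end{prop}
\begin{proof}
Cut $\D$ along the circle $d_H(0,z)=1+R$. Using the identity inside and a rotation outside, Theorem \ref{t:zero} gives $\dR(\mu_\theta,\mu_{\theta'})=0$.

Suppose that $\mu_\theta=m^*\mu_{\theta'}$ on a disk of radius greater than $R$. This disk is not contained in the middle annulus. So on some open set we have $\Phi(z)=|m'(z)|^2\,\Psi(m(z))$, where $\Phi$ is the first or third expression in \eqref{e:twist}, and $\Psi$ is one of the three expressions for $\theta'$. Regard $z,\bar z$ as independent variables. Both sides are then single-valued and holomorphic outside an algebraic curve in $\mathbb C^2$, and the complement of such a curve is connected. The identity therefore holds in $\D$ wherever both sides are defined.

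The points near which $\Phi$ is unbounded form the circle $|z|=r_1$ or $|z|=r_2$. Hence $\Psi\neq1$, and $m$ maps this circle onto the corresponding circle for $\Psi$. Since $m$ preserves hyperbolic centers and radii, the circles coincide and $m(z)=e^{i\alpha}z$. The first expression then forces $\alpha=0$, and the third forces $\alpha=\theta-\theta'$, modulo $2\pi$. For $\theta=\theta'$ this proves fittability. A global isometry must meet both conditions, so it exists only if $\theta=\theta'$.
\end{proof}

\subsection{When $\dR$ is a metric}
In this example the neighborhoods that can be displaced have their centers on a circle, which disconnects the disk. It is enough to exclude displacements along a connected set, and to do so for one of the two surfaces.

\begin{defn}
A point $z$ is an \emph{$R$-anchor} of $\mu$ if, for some $r<R$, every $m\in\Md$ with $m^*\mu=\mu$ on $\Om_{z,r}$ belongs to $H_\mu$. For $\varrho\ge0$, we call $\mu$ \emph{$\varrho$-extendable} if every $m\in\Md$ with $m^*\mu=\mu$ on some disk of radius greater than $\varrho$ belongs to $H_\mu$.
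\end{defn}

Thus $\mu$ is singly $\varrho$-fittable exactly when it is $\varrho$-extendable and $H_\mu$ is trivial. A density that is real-analytic in $\D$ is $0$-extendable. If $\mu$ is $\varrho$-extendable and $R>\varrho$, one can take $W=\D$ in the next theorem, which therefore contains \cite[Theorem 3.15]{LD}.

\begin{thm}\label{t:metric}
Let $\mu>0$ almost everywhere. Suppose that there is a connected set $W$ of $R$-anchors of $\mu$ such that the disks $\Om_{z,R}$, $z\in W$, cover almost all of $\D$. Then, for arbitrary densities $\nu_n$, we have $\dR(\mu,\nu_n)\to0$ if and only if $\Delta(\mu,\nu_n)\to0$. In particular, every density at distance zero from $\mu$ is isometric to $\mu$.
\end{thm}
\begin{proof}
One direction is Lemma \ref{l:basic}(1). Let $\dR(\mu,\nu_n)\to0$ and fix $z_0\in W$. Apply Lemma \ref{l:basic}(3) at $z_0$, with the two densities exchanged and with $h=h_n\to0$ sufficiently slowly. After moving each $\nu_n$ by an element of $\Md$, we find that $z_0$ belongs to
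\[
W'=\{z\in W:\ \nu_n\to\mu\text{ in }L^1_{\rm loc}(\Om_{z,R})\}.
\]
This set is clearly closed in $W$. We show that it is open.

Let $z\in W'$, with $r$ as in the definition of an anchor, and let $z'\in W$ with $d_H(z,z')<R-r$. For small $h>0$ we have $\Om_{z,r}\subset\Om_{z',R-h}$ and $\liminf\nu_n(\Om_{z',h})>0$. By Lemma \ref{l:basic}(3) there are $m_n$ with $\|\nu_n-m_n^*\mu\|_{z',R-h}\to0$. Hence $\|\mu-m_n^*\mu\|_{z,r}\to0$. The sequence $m_n$ is thus bounded and all its limit points lie in $H_\mu$, so $\|\mu-m_n^*\mu\|_1\to0$. It follows that $\|\nu_n-\mu\|_{z',R-h}\to0$ for all small $h$, that is, $z'\in W'$.

Therefore $W'=W$, and by dominated convergence $\|\mu-\nu_n\|_1=2\int(\mu-\nu_n)_+\,dv\to0$.
\end{proof}

\subsection{Stability}
Let $\mu$ be smooth. For $m\in\Md$ and $X\in\mathfrak g$ put
\[
f_m=\log\frac{m^*\mu}{\mu}=\phi\circ m-\phi+2\log|m'|,\qquad
f_X=\frac{d}{d\sigma}f_{\exp\sigma X}\Big|_{\sigma=0}=X\log\mu .
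\]
The function $(m,z)\mapsto f_m(z)$ is smooth on $\Md\times\cD$. We say that a function is \emph{flat} at a point if it vanishes there with all its derivatives.

\begin{defn}
A smooth density has \emph{finite boundary type} if each $f_m$ and each $f_X$ either vanishes identically or is flat at no point of $\partial\D$.
\end{defn}

If $\phi$ is real-analytic on $\cD$, then $\mu$ is $0$-extendable and has finite boundary type. The next two lemmas are proved in the Appendix. The second is the key estimate: the discrepancy between two copies of $\mu$ on one disk controls their relative discrepancy all the way to the boundary.

\begin{lem}\label{l:limit}
Let $\mu$ be smooth and $\varrho$-extendable, and let $m_n\notin H_\mu$ be a bounded sequence. Along a subsequence there are $\sigma_n>0$ such that $f_{m_n}/\sigma_n$ converges in $C^\infty(\cD)$ to a function $F$ of the form $f_m$ or $f_X$, which vanishes identically on no disk of radius greater than $\varrho$.
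\end{lem}

\begin{lem}\label{l:prop}
Let $\mu$ be smooth, $\varrho$-extendable and of finite boundary type, and let $r>\varrho$. There are $\eta,C>0$ with the following property. Let $w=se^{i\theta}$, $0\le s<1$, and $T=\bigcup_{s\le s'<1}\Om_{s'e^{i\theta},r}$. If $\|m_i^*\mu-\mu\|_{w,r}\le\eta\,\mu(w)$ for $i=1,2$, then
\[
\sup_T\frac{|m_1^*\mu-m_2^*\mu|}{\mu}\le C\,\frac{\|m_1^*\mu-m_2^*\mu\|_{w,r}}{\mu(w)} .
\]
\end{lem}

\begin{thm}\label{t:main}
Let $\mu$ be smooth, $\varrho$-extendable and of finite boundary type, and let $R>\varrho$. There is a constant $C$ such that for every density $\nu$ some $m\in\Md$ satisfies
\begin{gather}
\dR(\mu,\nu)\le\E(\mu,m^*\nu)\le C\,\dR(\mu,\nu),\label{e:lin}\\
\|\mu-m^*\nu\|_1\le C\,\dR(\mu,\nu)^{1/3}.\label{e:third}
\end{gather}
In particular this holds for every compact real-analytic disk-type surface and every $R>0$.
\end{thm}
\begin{proof}
Write $\delta=\dR(\mu,\nu)$. By Lemma \ref{l:basic}(1) only the upper bounds need proof, and since $\E\le4$ we may assume that $\delta$ is small. Put $h=(R-\varrho)/3$ and $r=\varrho+h$, so that $r+h=R-h$. Apply Lemma \ref{l:basic}(3) at the origin, with $\mu$ and $\nu$ exchanged. After replacing $\nu$ by some $m^*\nu$, we have
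\begin{equation}\label{e:start}
\|\mu-\nu\|_{0,r}\lesssim\delta .
\end{equation}
We prove both bounds with $m=\id$.

\emph{Step 1: along a ray.} Fix $\theta$. For $k\ge0$ put $w_k=\tanh(kh)e^{i\theta}$ and $t_k=e^{-2kh}$. Then $1-|w_k|\asymp t_k$, and $\mu\asymp t_k^2$ on $\Om_{w_k,R}$. Define
\[
x_k=\frac{\|\nu-\mu\|_{w_k,r}}{t_k^2},\qquad
y_k=\frac{e_{r+h}(w_k)}{t_k^2},\qquad
u_k=\frac1{t_k^4}\int_{\Om_{w_k,h}}e_R\,d\nu ,
\]
and $s_k=x_0+\sum_{j<k}u_j$. If $x_k$ is below a small constant $\eta_1$, then $\nu(\Om_{w_k,h})\gtrsim t_k^2$, and Lemma \ref{l:basic}(3) gives $y_k\le C_1u_k$ for some $C_1\ge1$. We claim that there are $C_0\ge1$ and $\eta_0>0$, independent of $k,\theta,\nu$, such that
\begin{equation}\label{e:claim}
s_k\le\eta_0\quad\Longrightarrow\quad x_k\le C_0s_k .
\end{equation}

This is clear for $k=0$. Assume it up to $k$, and let $s_{k+1}\le\eta_0$. For $0\le j\le k$ we have $x_j\le C_0\eta_0$. If $C_0\eta_0<\eta_1$, we also have $y_j\le C_1u_j\le C_1\eta_0$. For small $\eta_0$ the infimum \eqref{e:e} defining $e_{r+h}(w_j)$ is therefore attained, say at $m_j$. Put $m_{-1}=\id$ and $y_{-1}=x_0$. Since $\Om_{w_j,r}\subset\Om_{w_{j-1},r+h}$ for $j\ge1$,
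\[
\|m_j^*\mu-\nu\|_{w_j,r}\le t_j^2y_j,\qquad
\|m_{j-1}^*\mu-\nu\|_{w_j,r}\le e^{4h}t_j^2y_{j-1}.
\]
The second inequality holds for $j=k+1$ as well. For $j\le k$, both $m_j^*\mu$ and $m_{j-1}^*\mu$ are thus within $(C_0+e^{4h}C_1)\eta_0t_j^2$ of $\mu$ in $\|\cdot\|_{w_j,r}$. If $\eta_0$ is small enough, Lemma \ref{l:prop} applies at $w_j$ and gives
\[
|m_j^*\mu-m_{j-1}^*\mu|\lesssim(y_j+y_{j-1})\,\mu\quad\text{on }\Om_{w_{k+1},r}.
\]
Sum over $0\le j\le k$ and add the bound for $\|m_k^*\mu-\nu\|_{w_{k+1},r}$. We obtain
\[
x_{k+1}\le C_2\sum_{j=-1}^ky_j\le C_1C_2\,s_{k+1},
\]
where $C_1$ and $C_2\ge1$ depend on neither $C_0$ nor $\eta_0$. Choosing first $C_0=C_1C_2$ and then $\eta_0$ proves \eqref{e:claim}.

Let $p=(\mu-\nu)_+$. Using \eqref{e:claim} when $s_k\le\eta_0$, and $p\le\mu$ otherwise, we get for all $k$
\begin{equation}\label{e:ray}
\int_{\Om_{w_k,h}}p\mu\,dv\lesssim t_k^4s_k .
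\end{equation}

\emph{Step 2: averaging over rays.} Uniformly in $z\in\D$,
\[
\sum_{k\ge0}t_k^{-1}\,\big|\{\theta\in[0,2\pi):z\in\Om_{w_k(\theta),h}\}\big|\asymp1 .
\]
Indeed, only the one or two indices with $|kh-d_H(0,z)|<h$ contribute, each an arc of length $\lesssim t_k$. An index with $|kh-d_H(0,z)|\le h/2$ contributes an arc of length $\gtrsim t_k$. We use this at both ends of the following chain, together with \eqref{e:ray} and $\sum_{k>j}t_k^3\lesssim t_j^3$:
\[
\int p\mu\,dv\lesssim\sum_kt_k^3\int_0^{2\pi}s_k\,d\theta
\lesssim x_0+\sum_jt_j^3\int_0^{2\pi}u_j\,d\theta
\lesssim x_0+\int e_R\,d\nu .
\]
By \eqref{e:start} and Lemma \ref{l:basic}(3), this gives
\begin{equation}\label{e:key}
\int p\mu\,dv\lesssim\delta .
\end{equation}
The layer $1-|z|<t$ has $\mu$-measure $\lesssim t$, and $\mu\gtrsim t^2$ outside it. Hence $\|\mu-\nu\|_1=2\int p\,dv\lesssim t+t^{-2}\delta$ for $0<t<1$. Optimizing in $t$ gives \eqref{e:third}.

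\emph{Step 3: the excess of $\nu$.} Let $q=(\nu-\mu)_+$ and $\E=\E(\mu,\nu)$. We have $|\mu-\nu|=\nu-\mu+2p$ and $\nu\le\mu+q$. By Lemma \ref{l:basic}(2),
\[
\E=K(\nu,\nu)-K(\mu,\mu)+2K(p,\mu+\nu)\le\delta+4K(p,\mu)+2K(p,q).
\]
Here $K(p,\mu)\lesssim\delta$ by \eqref{e:key}, since $\mu(\Om_{z,R})\asymp\mu(z)$. Let $Q_i$ be the Voronoi cells of a maximal $R/3$-separated subset of $\D$. They have diameter less than $R$, and a disk of radius $2R$ meets a bounded number of them. Therefore
\[
\int q(\Om_{z,R})^2\,dv(z)\lesssim\sum_iq(Q_i)^2\le K(q,q)\le\E .
\]
Since $\int p^2\,dv\le\int p\mu\,dv\lesssim\delta$, the Cauchy--Schwarz inequality gives $K(p,q)\lesssim\sqrt{\delta\E}$. Thus $\E\lesssim\delta+\sqrt{\delta\E}$, and \eqref{e:lin} follows.
\end{proof}

By \eqref{e:lin}, the plan in the proof of Lemma \ref{l:basic}(1), which moves all but $O((\dR)^{1/3})$ of the mass by the one map $m$, is optimal up to a constant factor. If the second surface has some regularity, we also get a global counterpart of the local distortion estimate in \cite{LPD}.

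\begin{cor}
In Theorem \ref{t:main}, suppose that $\|\wt\nu\|_{C^k(\cD)}\le L$ with $k\ge1$. If $\delta=\dR(\mu,\nu)$ is small enough, then $m$ changes all geodesic distances, up to the boundary, by a factor $1+O(\delta^{k/(k+4)})$. The constants depend only on $\mu,R,k,L$.
\end{cor}
\begin{proof}
By \eqref{e:third}, $\nu(m(\Om_{0,1}))\gtrsim1$. Since $\wt\nu\le L$, this confines $m$ to a compact set. So $u=\wt\mu-|m'|^2\,\wt\nu\circ m$ is bounded in $C^k(\cD)$, and $\int(1-|z|)^2|u|\,dA\lesssim\delta$ by \eqref{e:lin}. For $z\in\cD$ and $0<t<1/2$, let $B$ be the Euclidean disk with center $(1-2t)z$ and radius $t$. Comparing $u$ with its Taylor polynomial of degree $k-1$ gives
\[
|u(z)|\lesssim t^{-2}\int_B|u|\,dA+t^k\lesssim t^{-4}\delta+t^k .
\]
Optimize in $t$, and recall that $\wt\mu$ is bounded below.
\end{proof}

\subsection{Optimality}
We now show that the exponent, the range of radii and the boundary condition in Theorem \ref{t:main} are all needed.

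\begin{prop}\label{p:sharp}
Let $R>0$.
\begin{enumerate}
\item For every smooth $\mu$ there are smooth $\nu_n$ with $\dR(\mu,\nu_n)\lesssim n^{-3}$ and $\Delta(\mu,\nu_n)\gtrsim n^{-1}$ for large $n$.
\item The conclusion of Theorem \ref{t:main} can fail when $R=\varrho$.
\item There is a smooth density $\mu$, real-analytic in $\D$ and hence $0$-extendable, for which no bound $\Delta(\mu,\cdot)\le C\,\dR(\mu,\cdot)^\alpha$ with $\alpha>0$ holds.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Let $\wt\nu_n=\wt\mu+c\re z^n$ with $0<c<\min\wt\mu$. Then
\[
\dR(\mu,\nu_n)\le\E(\mu,\nu_n)\lesssim\int|z|^n(1-|z|)^2\,dA\lesssim n^{-3}.
\]
Since $\|\mu-\nu_n\|_1\to0$, the minimizers $m_n$ of $\|\nu_n-m^*\mu\|_1$ form a bounded sequence. So $\wt\mu-|m_n'|^2\,\wt\mu\circ m_n$ is bounded in $C^2(\cD)$. Test against $\cos(n\arg z)$ and integrate by parts twice in the angle. This gives $\Delta(\mu,\nu_n)\ge c\pi/(n+2)-O(n^{-2})$.

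(2) The densities of Proposition \ref{p:twist} are $R$-extendable, and real-analytic near $\partial\D$. If some $f_m$ or $f_X$ is flat at a boundary point, it vanishes near that point, hence on arbitrarily large hyperbolic disks. It then vanishes everywhere, by extendability applied to $m$, or to $\exp\sigma X$ with $\sigma$ small. So these densities have finite boundary type.

(3) Write $x=(1-|z|^2)^{-1}=\cosh^2d_H(0,z)$, and put
\[
\pi\wt\mu=1+A(x)\re z,\qquad A(x)=e^{-x}\sum_{i\ge1}e^{-(x-i!)^2}.
\]
The sum is an entire function. On $\mathbb R$ it is less than $2$ and has bounded derivatives of all orders. Hence $\mu$ is a smooth density, real-analytic in $\D$.

Fix $\lambda>0$ so small that the annulus $I_j=\{\lambda j!\le x\le j!/2\}$ has hyperbolic width greater than $2R$ for large $j$. On $I_j$ we have $A\lesssim e^{-c(j!)^2}$ with $c>0$. Let $\chi_j(x)$ decrease smoothly from $1$ to $-1$ across $I_j$ and vanish on a subannulus of width $2R$. Define $\nu_j$ and $\mu_j$ by replacing $A$ with $\chi_jA$ and $|\chi_j|A$, respectively. Rotating the outer part by $\pi$ shows that $\dR(\mu_j,\nu_j)=0$. Thus, for large $j$,
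\[
\dR(\mu,\nu_j)\le2\|\mu-\mu_j\|_1\lesssim e^{-c(j!)^2},\qquad\|\mu-\nu_j\|_1\ge e^{-2\,j!},
\]
where the second bound comes from the region $j!\le x\le j!+1$.

It remains to see that $\|\mu-\nu_j\|_1\lesssim\Delta(\mu,\nu_j)$. We have $\|m^*\mu-\mu\|_1\lesssim\|m^*\mu-\mu\|_{0,1}$ for all $m$. This follows from Lemma \ref{l:limit} for bounded $m$, and otherwise the right side tends to $\mu(\Om_{0,1})>0$. Since $\nu_j=\mu$ on $\Om_{0,1}$, we get $\|m^*\mu-\mu\|_1\lesssim\|m^*\mu-\nu_j\|_1$. The triangle inequality finishes the proof.
\end{proof}

Finally we show that these pathologies are rare. Give the smooth densities the topology of $C^\infty(\cD)$ for $\phi$. Let $\G$ be the set of those for which no $f_m$ with $m\ne\id$, and no $f_X$ with $X\ne0$, is flat at any point of $\cD$. Theorem \ref{t:main} applies to every $\mu\in\G$ for every $R>0$. The following is proved in the Appendix.

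\begin{thm}\label{t:generic}
The set $\G$ is open and dense. Every neighborhood of a smooth density outside $\G$ contains two non-isometric densities whose $\dR$-distance vanishes for some $R>0$. Thus $\G$ is the largest open set of smooth densities on which every $\dR$ is a metric modulo isometry.
\end{thm}

\section{Discrete surfaces}\label{s:disc}

In practice a surface is given as a finite triangle mesh. Its piecewise flat metric defines a conformal structure, and hence an exact conformal density. A mesh has many isometric pieces, since any two small disks of equal radius inside its faces are isometric. Nevertheless no genericity assumption is required.

\begin{cor}
For every $R>0$, $\dR$ is a metric on the isometry classes of disk-type polyhedral surfaces of area one, and it induces the same topology as $\Delta$.
\end{cor}
\begin{proof}
The function $\log\wt\mu$ is harmonic away from the finitely many vertices. So each $m^*\mu-\mu$ is real-analytic on the complement of a finite set in $\D$, which is connected. Hence $\mu$ is $0$-extendable, and Theorem \ref{t:metric} applies. The triangle inequality holds because, in the notation of the proof of Theorem \ref{t:zero}, $\dR(\mu,\nu)$ is the Kantorovich distance between $(P_\mu)_*\mu$ and $(P_\nu)_*\nu$ on $Y$.
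\end{proof}

Theorem \ref{t:main} allows the second surface to be a mesh. We claim no rate when both surfaces are polyhedral.

\appendix
\section{}

Here we prove Lemmas \ref{l:enlarge}, \ref{l:limit} and \ref{l:prop}, and Theorem \ref{t:generic}. We use a consequence of the inverse function theorem, familiar from the proof of Cartan's closed subgroup theorem. If $\mathfrak h$ is a subspace of $\mathfrak g$ and $k_n\to\id$ in $\Md$, then for large $n$
\begin{equation}\label{e:split}
k_n=\exp(Y_n)\circ\exp(N_n),\qquad Y_n\in\mathfrak h,\quad N_n\perp\mathfrak h,\quad Y_n,N_n\to0 .
\end{equation}

\begin{proof}[Proof of Lemma \ref{l:enlarge}]
For closed $F\subset\D$, the set $L(F)=\{z:d_H(z,F)=R\}$ is null (compare \cite{Er}). Indeed, if $z\in L(F)$ and $u\in F$ is nearest to $z$, then $\Om_{u,R}$ misses $L(F)$ and has $z$ on its boundary. So no point of $L(F)$ is a density point.

For open $O\subset\D$ let $\mathfrak h(O)=\{X\in\mathfrak g:X\mu=0\text{ on }O\}$, with derivatives taken in the sense of distributions. Call a disk \emph{rational} if its center and radius are rational. For a rational disk $U$, let $F_U$ be the union of the supports of $X\mu$ as $X$ runs over a basis of $\mathfrak h(U)$. Let $S_U$ be a countable dense subset of $\{g\in\Md:\nu=g^*\mu\text{ on }U\}$. We define $Z$ as the union of all the sets $L(F_U)$ and $L(\operatorname{supp}(\nu-g^*\mu))$, with $U$ rational and $g\in S_U$.

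Let $z$ and $w=m(z)$ be as in the statement, and put $\mathfrak h=\mathfrak h(\Om_{z,R})$. Since $\mathfrak g$ has finite dimension, there is a rational disk $U\Subset\Om_{z,R}$ with $\mathfrak h(U)=\mathfrak h$. Then $d_H(z,F_U)\ge R$. As $z\notin Z$, we have $d_H(z,F_U)>R+3\gamma$ for some $\gamma>0$.

Choose a rational disk $V$ with $m(U)\subset V\subset\Om_{w,R}$, and $g_n\in S_V$ with $g_n\to m^{-1}$. The maps $k_n=g_n\circ m$ tend to $\id$ and satisfy $k_n^*\mu=\mu$ on $U$. Split them as in \eqref{e:split}. For large $n$ we have $\mu\circ\exp Y_n=\mu$ on $\Om_{z,R+2\gamma}$, and hence
\[
k_n^*\mu=\mu\circ\exp N_n\quad\text{on }\Om_{z,R+\gamma}.
\]
Suppose that $N_n\neq0$ for infinitely many $n$. The quotients $(\mu\circ\exp N_n-\mu)/|N_n|$ vanish on $U$. Along a subsequence they converge as distributions to $X\mu$, with $X\perp\mathfrak h$ a unit vector. This contradicts $\mathfrak h(U)=\mathfrak h$.

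So we can fix a large $n$ with $N_n=0$. Then $g_n^*\mu=\mu\circ m^{-1}$ on $\Om_{w,R+\gamma}$. In particular the support of $\nu-g_n^*\mu$ misses $\Om_{w,R}$. As $w\notin Z$, it misses a larger concentric disk. Thus $\nu=g_n^*\mu=\mu\circ m^{-1}$ on a disk about $w$ of radius greater than $R$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:limit}]
We may assume that $m_n\to m$. If $m\notin H_\mu$, take $\sigma_n=1$ and $F=f_m$. Otherwise split $m^{-1}\circ m_n$ as in \eqref{e:split}, with $\mathfrak h$ the Lie algebra of $H_\mu$. Then $f_{m_n}=f_{\exp N_n}$, and $\sigma_n=|N_n|$ is positive. Along a subsequence $N_n/\sigma_n\to X\notin\mathfrak h$, and $f_{m_n}/\sigma_n\to f_X$ in $C^\infty(\cD)$. Suppose that $f_X$ vanishes on a disk of radius greater than $\varrho$. Then for all small $\sigma$ the map $\exp\sigma X$ preserves $\mu$ on a slightly smaller such disk, and so lies in $H_\mu$. This contradicts $X\notin\mathfrak h$.
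\end{proof}

\begin{proof}[Proof of Lemma \ref{l:prop}]
We first show that $|m_i'|\asymp1$ on $T$ if $\eta$ is small. We have $m_i^*\mu/\mu\asymp|m_i'|^2$, and both $\mu$ and $m_i^*\mu$ vary by a bounded factor on any disk of radius $r$. For small $\eta$ the hypothesis thus gives $|m_i'(w)|\asymp1$.

Let $g(\zeta)=e^{i\theta}(\zeta+s)/(1+s\zeta)$. Then $T=g(T_0)$, where $T_0$ is the $r$-neighborhood of $[0,1)$. The Euclidean closure of $T_0$ meets $\partial\D$ only at $1$. Writing $m_i(g(\zeta))=\tau(\zeta+b)/(1+\bar b\zeta)$, we have
\[
|m_i'(g(\zeta))|=|m_i'(w)|\,\frac{|1+s\zeta|^2}{|1+\bar b\zeta|^2},\qquad
|m_i'(w)|=\frac{1-|b|^2}{1-s^2}.
\]
For $\zeta\in\overline{T_0}$ and $|b|\le1$, the quantity $1+\bar b\zeta$ vanishes only at $\zeta=1$, $b=-1$. So it suffices to show that $|1+b|\gtrsim1$. If this fails for every $\eta$, there is a sequence of examples with $\eta\to0$ and $b\to-1$, and therefore $s\to1$. The Euclidean diameters of $g(\Om_{0,r})$ and $m_i(g(\Om_{0,r}))$ tend to zero. Along a subsequence,
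\[
(m_i^*\mu/\mu)(g(\zeta))\to c\,|1+\zeta|^4/|1-\zeta|^4
\]
uniformly on $\Om_{0,r}$, for a constant $c$. But by hypothesis the left side tends to $1$ in $L^1(\Om_{0,r})$, a contradiction.

Now put $m=m_2\circ m_1^{-1}$, $z=m_1(w)$, $t=1-|z|\asymp1-s$ and $T'=m_1(T)$. Then $|m'|\asymp1$ on $T'$. Since $|(m_1\circ g)'|\asymp t$ on $T_0$, every point of $T'$ is joined to $z$ within $T'$ by a path of Euclidean length $\lesssim t$. On $T$ we have
\[
|m_2^*\mu-m_1^*\mu|=m_1^*\mu\cdot|e^{f_m\circ m_1}-1|\asymp\mu\,|f_m\circ m_1| .
\]
It therefore remains to prove
\begin{equation}\label{e:doubling}
\sup_{T'}|f_m|\lesssim\|f_m\|_{z,r}.
\end{equation}
Fix $0<c\le1/2$, depending only on $r$, such that $B=\{u:|u-z|<ct\}$ lies in $\Om_{z,r}$. Then $\|f\|_{z,r}\gtrsim t^{-2}\int_B|f|\,dA$ for every $f$.

Suppose that the ratio of the left to the right side of \eqref{e:doubling} tends to infinity along a sequence $(m_n,z_n,T_n')$; here $m_n\notin H_\mu$ denotes the map $m$ of the $n$th example. Passing to a subsequence, we may assume that $z_n\to z_\infty\in\cD$ and that one of the following cases occurs. In the first two, let $F_n=f_{m_n}/\sigma_n\to F$ as in Lemma \ref{l:limit}.

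\emph{Case 1: $m_n$ is bounded and $z_\infty\in\D$.} Then $\|F_n\|_{z_n,r}\to\|F\|_{z_\infty,r}>0$, while $\sup|F_n|$ is bounded. This is a contradiction.

\emph{Case 2: $m_n$ is bounded and $z_\infty\in\partial\D$.} Some derivative of $F$, of order $k\ge0$, is nonzero at $z_\infty$. For bounded $\zeta$ with $z_n+t_n\zeta\in\cD$, Taylor's formula gives
\[
F_n(z_n+t_n\zeta)=Q_n(\zeta)+O(t_n^{k+1}).
\]
Here $Q_n$ is a real polynomial of degree at most $k$, whose largest coefficient has modulus $M_n\gtrsim t_n^k$. The remainder is thus $o(M_n)$. All norms on these polynomials are equivalent, so $\sup_{T_n'}|F_n|\lesssim M_n\lesssim\|F_n\|_{z_n,r}$ for large $n$, with constants independent of $n$. This is again a contradiction.

\emph{Case 3: $m_n(u)=\tau_n(u-a_n)/(1-\bar a_nu)$ with $|a_n|\to1$.} We drop the index $n$. Since $|m'(u)|=(1-|a|^2)/|1-\bar au|^2\asymp1$ on $T'$, we have $|1-\bar au|\asymp\kappa:=(1-|a|^2)^{1/2}\to0$ there. Moreover
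\[
f_m(u)=(\phi\circ m-\phi)(u)-4\log|u-1/\bar a|+\text{const},
\]
and the first term has bounded gradient on $T'$. Hence $|\nabla f_m|\lesssim1/\kappa$ on $T'$, and the oscillation of $f_m$ on $T'$ is $\lesssim t/\kappa$.

The point $1/\bar a$ is at distance at least $t$ from $z$. Seen from any point of $B$, its direction differs by at most $\pi/6$ from its direction seen from $z$. So for large $n$ the derivative of $f_m$ in this fixed direction is $\gtrsim1/\kappa$ throughout $B$. This gives $\|f_m\|_{z,r}\gtrsim t/\kappa$. Therefore
\[
\sup_{T'}|f_m|\le\inf_B|f_m|+O(t/\kappa)\lesssim\|f_m\|_{z,r},
\]
the last contradiction needed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:generic}]
Adding a constant to $\phi$ changes neither $f_m$ nor $f_X$, so we may normalize the area at the end.

\emph{Openness.} Let $\phi_n\notin\G$ converge to $\phi$. Suppose first that for infinitely many $n$ a function $f_{X_n}$ formed with $\phi_n$, where $|X_n|=1$, is flat at a point. Passing to the limit gives $\phi\notin\G$. Otherwise some $f_{m_n}$ formed with $\phi_n$, where $m_n\ne\id$, is flat at a point $z_n$. Let $a_n=m_n^{-1}(0)$. The vanishing of the value and of the gradient at $z_n$ gives
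\[
1-|a_n|^2\asymp|1-\bar a_nz_n|^2,\qquad|a_n|\lesssim|1-\bar a_nz_n| .
\]
So $m_n$ is bounded, and we may assume that $m_n\to m$ and $z_n\to z$. If $m\ne\id$, then $f_m$ is flat at $z$. If $m=\id$, write $m_n=\exp N_n$ and divide by $|N_n|$; in the limit some $f_X$ with $|X|=1$ is flat at $z$. In either case $\phi\notin\G$.

\emph{Density.} We use a dimension count, as in Thom's transversality theorem. Let $V$ be the $8$-dimensional real space of functions $\psi=\re Q$, where $Q=c_1z+c_2z^2+c_3z^3+c_5z^5$. We show that for every $\phi$ we have $\phi+\psi\in\G$ for almost every $\psi\in V$. Adding $\psi$ to $\phi$ adds $\psi\circ m-\psi$ to $f_m$, and adds $\re(X(z)Q'(z))$ to $f_X$.

For $m\ne\id$ and $X\ne0$, both linear maps of $\psi$ have rank at least $6$. Indeed, if $\psi\circ m=\psi$, then $Q\circ m-Q$ is constant. If $m$ has a finite pole, this forces $Q=0$. If $m(z)=\tau z$, it forces $c_j=0$ unless $\tau^j=1$, and the latter holds for at most one $j\in\{1,2,3,5\}$. If $\re(XQ')=0$, then $XQ'$ is constant, and $Q=0$ because $X$ is a nonconstant polynomial.

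The added functions are real-analytic on $\cD$. So at each $(m,z)$ with $m\ne\id$, six of their Taylor coefficients are independent linear functionals of $\psi$, and they remain independent near $(m,z)$. Over such a neighborhood, the triples $(m,z,\psi)$ for which these six coefficients of the perturbed $f_m$ vanish form a manifold of dimension $3+2+8-6=7$. Its projection to $V$ is null. Countably many neighborhoods suffice, and the same count applies to $(X,z)$.

\emph{Maximality.} Suppose that $f_m$ with $m\neq\id$, or $f_X$ with $X\ne0$, is flat at $z_0\in\cD$. For small $\eps>0$ put $g=m$ or $g=\exp\eps X$, respectively. Choose $z_\eps$ with $|z_\eps-z_0|=\eps\le1-|z_\eps|$. The zeros of $m(u)-u$ and of $X(u)$ have order at most two, so $|g(z_\eps)-z_\eps|\gtrsim\eps^3$. The disk $U=\{|u-z_\eps|<2\eps^4\}\Subset\D$ is therefore disjoint from $g(U)$.

On $U$ every derivative of $f_g$ is $O(\eps^N)$ for all $N$; in the second case this follows from $f_g=\int_0^\eps f_X\circ\exp(\sigma X)\,d\sigma$. Let $\chi$ be a rescaled fixed cutoff function, supported in $U$ and equal to $1$ on $U'=\{|u-z_\eps|<\eps^4\}$. Then $\chi f_g\to0$ in $C^\infty(\cD)$ as $\eps\to0$.

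Fix a small $\eps$. Let $\chi_1$ be smooth, equal to $1$ near $\partial\D$ and to $0$ on $U\cup g(U)$. Take $\psi\in V$ as small as we like with $\phi+\psi\in\G$. Let $\mu_0$ be the normalized density defined by $\phi+\chi f_g+\chi_1\psi$. It is arbitrarily close to the given density, and $g^*\mu_0=\mu_0$ on $U'$. Moreover, only the identity preserves $\mu_0$ near $\partial\D$.

Choose $R$ with $\Om_{z_\eps,3R}\subset U'$. Let $\beta\not\equiv0$ be a small smooth function supported in $\Om_{z_\eps,R}$, with $\int\beta\,dv=0$. Put
\[
\mu_1=\mu_0+\beta,\qquad\mu_2=\mu_0+\beta\circ g^{-1}.
\]
Use $g$ on $E=\Om_{z_\eps,2R}$, $g^{-1}$ on $g(E)$, and the identity elsewhere. Theorem \ref{t:zero} gives $\dR(\mu_1,\mu_2)=0$. An isometry between $\mu_1$ and $\mu_2$ would preserve $\mu_0$ near $\partial\D$, and so would be the identity. Since $\mu_1\ne\mu_2$, there is none.
\end{proof}

\begin{thebibliography}{99}
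\bibitem{Boyer} D. Boyer, Y. Lipman, E. St. Clair, J. Puente, B. Patel, T. Funkhouser, J. Jernvall and I. Daubechies, \emph{Algorithms to automatically quantify the geometric similarity of anatomical surfaces}, Proc. Natl. Acad. Sci. USA 108 (2011), 18221--18226.
\bibitem{Er} P. Erd\H{o}s, \emph{Some remarks on the measurability of certain sets}, Bull. Amer. Math. Soc. 51 (1945), 728--731.
\bibitem{FJM} G. Friesecke, R. D. James and S. M\"uller, \emph{A theorem on geometric rigidity and the derivation of nonlinear plate theory from three-dimensional elasticity}, Comm. Pure Appl. Math. 55 (2002), 1461--1506.
\bibitem{GK} E. Geiger and I. A. Kogan, \emph{Non-congruent non-degenerate curves with identical signatures}, arXiv:1912.09597.
\bibitem{LD} Y. Lipman and I. Daubechies, \emph{Conformal Wasserstein distances: comparing surfaces in polynomial time}, Adv. Math. 227 (2011), 1047--1077. Theorem numbers refer to arXiv:1103.4408.
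\bibitem{LPD} Y. Lipman, J. Puente and I. Daubechies, \emph{Conformal Wasserstein distance: II. Computational aspects and extensions}, Math. Comp. 82 (2013), 331--381.
\bibitem{MR} E. Mossel and N. Ross, \emph{Shotgun assembly of labeled graphs}, IEEE Trans. Network Sci. Eng. 6 (2019), 145--157.
\bibitem{MN} E. Musso and L. Nicolodi, \emph{Invariant signatures of closed planar curves}, J. Math. Imaging Vision 35 (2009), 68--85.
\bibitem{Olver} P. J. Olver, \emph{The symmetry groupoid and weighted signature of a geometric object}, J. Lie Theory 26 (2016), 235--267.
\bibitem{RY} N. Roytwarf and Y. Yomdin, \emph{Bernstein classes}, Ann. Inst. Fourier 47 (1997), 825--858.
\bibitem{Th} H. Thorisson, \emph{Transforming random elements and shifting random fields}, Ann. Probab. 24 (1996), 2057--2064.
\end{thebibliography}
\end{document}
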